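\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bp}{\mathbf p}
\newcommand{\conn}{\leftrightarrow}

\begin{document}

\title{A short proof of the bunkbed conjecture for outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the bunkbed inequality for every outerplanar graph, with arbitrary edge probabilities and an arbitrary set of vertical edges. The proof also covers the model in which each edge is present in exactly one of the two layers. This is the main theorem of a paper by Linusson, whose proof was withdrawn in 2019. Our argument is one induction over a triangulated polygon, which carries along a few linear inequalities for the connections among four vertices.
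\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Kasteleyn's bunkbed inequality compares two connection probabilities in percolation on a graph with two identical layers. It fails for some planar graphs. In this note we show by an elementary argument that it holds for all outerplanar graphs.

Let $G=(V,E)$ be a finite graph. The \emph{bunkbed graph} $\tilde G=G\times K_2$ contains two copies $x_0,x_1$ of each vertex $x$, joined by a \emph{vertical} edge, and two \emph{horizontal} copies $e_0,e_1$ of each edge $e$. We consider three random subgraphs of $\tilde G$, named as in \cite{L}. Here $T\subseteq V$, $p\in[0,1]$ and $\bp=(p_e)\in[0,1]^E$.

\medskip
\noindent\textbf{Model $E_1^p$:} The edges of $\tilde G$ are kept independently, each with probability $p$.

\smallskip
\noindent\textbf{Model $E_2^{\bp,T}$:} The vertical edges kept are those at $T$. The horizontal edges are kept independently, $e_0$ and $e_1$ each with probability $p_e$.

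\smallskip
\noindent\textbf{Model $E_3^T$:} The vertical edges kept are those at $T$. Independently for each $e\in E$, a fair coin selects one of $e_0,e_1$ to be kept.

\medskip
We write $\conn$ for being connected in the random subgraph.

\begin{conjecture}[Bunkbed conjecture]
For all $u,v\in V$,
\begin{equation}\label{E:BB}
P(u_0\conn v_0)\ge P(u_0\conn v_1).
\end{equation}
\end{conjecture}

In the three models this statement is called $BBC_1^p(G)$, $BBC_2^{\bp,T}(G)$ and $BBC_3^T(G)$ respectively. The conjecture goes back to Kasteleyn, see Remark 5 in \cite{vdBK}. It was disproved by Gladkov, Pak and Zimin \cite{GPZ}, who turned a hypergraph of Hollom \cite{H} into a planar counterexample. Positive results are known for complete graphs \cite{vHL}, for complete bipartite graphs \cite{R} and for $p$ close to $1$ \cite{HKN}.

The closest earlier work is that of Linusson \cite{L}, whose main theorem asserts all three statements for outerplanar graphs. The argument there reduces a minimal counterexample by deletions and contractions, passing through a hypergraph model and through configurations with prescribed edges. It contained an error, and the claim was withdrawn in \cite{Lerr}. We know of no later proof. Among outerplanar graphs, $BBC_2$ has been proved for forests by Meunier and Pournajafi \cite{MP} (see also \cite{DJP}) and for cactus graphs by Denart \cite{D}. Ayyer, Linusson and Ravichandran \cite{ALR} treat an analogue for random forests on outerplanar graphs with $|T|\le2$.

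We prove the theorem as it was stated in \cite{L}. The idea is to strengthen \eqref{E:BB} to a statement about \emph{two} vertices $x,y$ that are consecutive on the outer boundary, so that it survives when the graph is built up one triangle at a time. No minors, hypergraphs or correlation inequalities are needed, and the calculations fit in one small table.

Two ingredients are borrowed. Conditioning on how many copies of each edge are present, and comparing a configuration with its mirror image, are ideas from \cite{L}. Following a partition of the boundary vertices under operations that join and detach them is the classical transfer matrix method \cite{TL,BN}; partitions with a marked block are used in a similar way in \cite{KR}. What is new is the system of inequalities in Definition \ref{D:good} and the induction that uses it.

In Section \ref{S:Tools} we introduce these inequalities and show that five local operations preserve them. Section \ref{S:Outer} contains the induction and the theorem.

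\section{A common generalization and tools}\label{S:Tools}

The three models can be handled together. Let $T\subseteq V$, and give each edge a \emph{multiplicity} $m(e)\in\{0,1,2\}$.

\medskip
\noindent\textbf{Model $E^{m,T}$:} The vertical edges kept are those at $T$. Independently for each $e\in E$, we keep a uniformly random subset of $\{e_0,e_1\}$ of size $m(e)$.

\begin{lemma}\label{L:mix}
Let $G$ be a graph, possibly with multiple edges. If \eqref{E:BB} holds for the underlying simple graph in the model $E^{m,T}$ for all $m$ and $T$, then it holds for $G$ in each of the models $E_1$, $E_2$, $E_3$.
\end{lemma}

\begin{proof}
Condition on the set $T$ of vertices whose vertical edge is kept. For each pair of adjacent vertices $x,y$, condition also on the number $m(xy)$ of layers in which a kept edge joins them. Different pairs remain independent, and if $m(xy)=1$ the two layers are equally likely. So the conditional model is $E^{m,T}$, and we may average \eqref{E:BB}.
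\end{proof}

From now on we work in the model $E^{m,T}$. Fix a \emph{source} $u\in V$ and two distinct \emph{terminals} $x,y\in V$, one of which may be $u$. The components of the random subgraph partition the four points $x_0,x_1,y_0,y_1$ into blocks. The block connected to $u_0$, if there is one, is called \emph{marked}. The partition together with its marking is the \emph{state} at $(x,y)$.

To write down a state with a marked block, we list that block first. If another block has more than one point, we list it after a bar. For example, in the state $y_0|x_0x_1$ the marked block is $\{y_0\}$ and the other blocks are $\{x_0,x_1\}$ and $\{y_1\}$. A state is \emph{lone} if its marked block is $\{x_0\}$ or $\{y_0\}$. It is \emph{crossed} if its blocks are $\{x_0,y_1\}$ and $\{x_1,y_0\}$, whatever the marking.

The \emph{mirror image} $\bar s$ of a state $s$ is obtained by exchanging the indices $0$ and $1$. Given a probability distribution on states, the \emph{excess} of $s$ is
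\[
[s]=P(s)-P(\bar s).
\]
Thus $[\bar s]=-[s]$, and a state equal to its mirror image has excess $0$. We name six excesses,
\begin{align*}
a&=[x_0y_0], & b&=[x_1y_0], & c&=[x_0x_1y_0],\\
d&=[x_0|x_1y_0], & f&=[x_1|x_0y_0], & k&=[x_0y_0|x_1y_1],
\end{align*}
and three combinations of them,
\[
A=a+b,\qquad B=a+b+c+d+f,\qquad C=a+b+2c+k.
\]

\begin{definition}\label{D:good}
A distribution on states is \emph{good} if
\begin{enumerate}
\item[(i)] crossed states have probability $0$;
\item[(ii)] every lone state has nonnegative excess;
\item[(iii)] $k,A,B,C\ge0$, and the same holds with the roles of $x$ and $y$ exchanged.
\end{enumerate}
\end{definition}

These conditions are linear, so a mixture of good distributions is good. They also imply the inequality we want.

\begin{lemma}\label{L:bias}
A good distribution satisfies $a\ge0$ and
\[
\Delta:=P(y_0\text{ is marked})-P(y_1\text{ is marked})\ge0 .
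\]
\end{lemma}

\begin{proof}
Exchanging $x$ and $y$ fixes $a$ and turns $b$ into $[x_0y_1]=-b$. Hence $a+b\ge0$ and $a-b\ge0$, so $a\ge0$.

The number $\Delta$ is the total excess of the states in which $y_0$ is marked and $y_1$ is not. Apart from lone states and a crossed state, these are the states of $a,b,c,k$. Their total excess is $a+b+c+k=\frac12(A+C+k)\ge0$.
\end{proof}

We now define five random operations on states. When two blocks are \emph{merged}, their union is marked if either of them was. To \emph{detach} a point is to remove it from its block and make it an unmarked singleton.

\medskip
\noindent\textbf{Post at $x$:} Merge the blocks of $x_0$ and $x_1$.

\smallskip
\noindent\textbf{Single chord:} Choose $i\in\{0,1\}$ by a fair coin, and merge the blocks of $x_i$ and $y_i$.

\smallskip
\noindent\textbf{Double chord:} Merge the blocks of $x_i$ and $y_i$ for both $i=0$ and $i=1$.

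\smallskip
\noindent\textbf{Step at $x$:} Choose $i\in\{0,1\}$ by a fair coin, and detach $x_i$.

\smallskip
\noindent\textbf{Cut at $x$:} Detach both $x_0$ and $x_1$.

\medskip
Posts, steps and cuts at $y$ are defined in the same way. In terms of the graph, a post adds a vertical edge, and a chord adds an edge $xy$ of multiplicity $1$ or $2$. A step joins a new vertex to $x$ by an edge of multiplicity $1$ and makes it the terminal in place of $x$. A cut does the same with multiplicity $0$.

\begin{proposition}\label{P:ops}
Each of these operations takes good distributions to good distributions.
\end{proposition}

\begin{proof}
After a post or a chord some block contains one of the pairs $x_0x_1$, $y_0y_1$, $x_0y_0$, $x_1y_1$. After a step or a cut some block is a singleton. So (i) holds after every operation.

The list of operations is symmetric in $x$ and $y$. It is therefore enough to check that after each operation the states with marked block $\{y_0\}$ have nonnegative excess, and that $k,A,B,C\ge0$. Every operation commutes with mirroring, so excesses are transformed in the same way as probabilities:
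\begin{equation}\label{E:transfer}
[t]_{\mathrm{new}}=\sum_s\,[s]\cdot P(\text{the operation takes $s$ to $t$}).
\end{equation}
We call $s$ a \emph{predecessor} of $t$ if the last probability is positive. Crossed predecessors and those equal to their mirror images contribute $0$, and we omit them.

\medskip
\noindent\textbf{States with marked block $\{y_0\}$.} Lone predecessors make a nonnegative contribution to \eqref{E:transfer}, so we look for the others. For a post or a chord there are none, since merging can only enlarge the marked block. For a step at $y$ they have marked block $\{y_0,y_1\}$, and so equal their mirror images. For a step at $x$ they are $x_0y_0$ and $x_1y_0$, which together contribute $A/2$ to $[y_0]$, and $x_0y_0|x_1y_1$, which contributes $k/2$ to $[y_0|x_1y_1]$. After a cut at $y$, no copy of $y$ is marked. After a cut at $x$, the only possible state with marked block $\{y_0\}$ is $y_0$, and its excess is the old value of $\Delta$, which is nonnegative by Lemma \ref{L:bias}.

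\medskip
\noindent\textbf{The quantities $k,A,B,C$.} After a cut, or a post at $y$, all of $a,b,c,d,f,k$ vanish. After a post at $x$ they all vanish except $c$, whose new value is $a+b+c+d+f$. So the new values of $k,A,B,C$ are $0,0,B,2B$. After a double chord they all vanish except $k$, whose new value is
\[
k+a+[x_0]+[y_0]+[x_0|x_1y_1]+[y_0|x_1y_1]\ge0 .
\]
Then $A=B=0$, and $C$ equals this new value of $k$.

For the three remaining operations, the following table gives \emph{twice} the new value of each quantity in terms of the old values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
 & \text{single chord} & \text{step at }x & \text{step at }y\\ \hline
a & a+[x_0]+[y_0]                      & a+c+k & a+k+[x_0y_0y_1]\\
b & 0                                  & b+c   & b-[x_0y_0y_1]\\
c & b+c+d+[y_0|x_0x_1]                 & 0     & c\\
d & 0                                  & 0     & d+[x_0|x_1y_0y_1]\\
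f & f-[x_0]                            & 0     & f-k-[x_0|x_1y_0y_1]\\
k & 2k+a+[x_0|x_1y_1]+[y_0|x_1y_1]     & 0     & 0\\ \hline
A & a+[x_0]+[y_0]                      & C     & A+k\\
B & B+[y_0]+[y_0|x_0x_1]               & C     & B\\
C & 2B+2k+R                            & C     & C
\end{array}
\]
Here
\[
R=[x_0]+[y_0]+2[y_0|x_0x_1]+3[x_0|x_1y_1]+[y_0|x_1y_1].
\]

The first six rows list the predecessors, with $[\bar s]$ sometimes written as $-[s]$. To find them for a chord in layer $i$, take the block containing both $x_i$ and $y_i$, and either leave it whole or split it into two parts separating these points. If it was marked, either part may carry the mark. For instance, the predecessors of $x_0x_1y_0$ are $x_0x_1y_0$, $x_1y_0$, $x_0|x_1y_0$, $y_0|x_0x_1$ and the symmetric state $x_0x_1$. To find them for a step, either leave the detached point alone or put it into one of the other blocks. For instance, under a step at $y$ the predecessors of $x_1|x_0y_0$ are $x_1|x_0y_0$, $x_1y_1|x_0y_0$ and $x_1|x_0y_0y_1$.

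The last three rows are obtained by adding up rows above them. For $C$ under a single chord we have also used $a+b+c+d=B-f=B+[x_0|x_1y_1]$.

Every entry in the rows $k,A,B,C$ is a nonnegative combination of $a,k,A,B,C$ and excesses of lone states. These are all nonnegative, by assumption and by Lemma \ref{L:bias}.
\end{proof}

\section{Outerplanar graphs}\label{S:Outer}

A graph is \emph{outerplanar} if its vertices can be placed on a circle so that its edges are noncrossing chords. By adding edges to such a drawing, we see that every simple outerplanar graph is a subgraph of a \emph{triangulated polygon}. We count a single edge as a triangulated polygon with two vertices, and that edge as its side.

\begin{proposition}\label{P:good}
Let $G$ be a triangulated polygon and $xy$ one of its sides. For all $m$ and $T$ and every source $u$, the distribution of the state at $(x,y)$ in the model $E^{m,T}$ is good.
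\end{proposition}

\begin{proof}
We use induction on the number of vertices. Raising $m(xy)$ from $0$ to $1$ or $2$ is a chord operation, so by Proposition \ref{P:ops} we may assume that $m(xy)=0$.

If $x$ and $y$ are the only vertices, we may assume by symmetry that $u=y$. For $T=\emptyset$ the state is $y_0$ with probability $1$, and this distribution is good. For other $T$ we add posts.

Otherwise, let $w$ be the third vertex of the triangle on $xy$. Apart from the edge $xy$, the graph $G$ is the union of two smaller triangulated polygons that share only the vertex $w$. These are $G_1$, with side $wy$, and $G_2$, with side $wx$. By symmetry we may assume that $u$ lies in $G_1$. Restrict the model to $G_1$ and to $G_2$. Let $\sigma$ be the state at $(w,y)$ in the first restriction, and let $\pi$ be the partition of $\{w_0,w_1,x_0,x_1\}$ given by the components of the second. Then $\sigma$ and $\pi$ are independent. The state at $(x,y)$ in $G$ is obtained by gluing $\pi$ to $\sigma$ at $w_0,w_1$ and then forgetting these two points.

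By induction, the distribution of $\sigma$ is good. We will show that gluing on $\pi$ is a mixture of sequences of our operations.

We write a partition by listing its blocks of more than one point. The distribution of $\pi$ is invariant under mirroring, so we can put
\[
\alpha=P(\pi=w_0x_0)=P(\pi=w_1x_1),\qquad \beta=P(\pi=w_0x_1)=P(\pi=w_1x_0).
\]
Now apply the induction hypothesis to $G_2$, with terminals $(w,x)$ and with $w$ as the source. By (i), $\pi$ is almost surely not the crossed partition $w_0x_1|w_1x_0$. Since $w_0$ is always marked, we have $a=\alpha$ and $b=-\beta$, so the inequality $A\ge0$ says that
\[
\alpha\ge\beta .
\]

It follows that the distribution of $\pi$ is a mixture of the distributions in the left column below, which account for all $14$ partitions that are not crossed. In each line the listed alternatives are equally likely. The first two lines have weights $2(\alpha-\beta)$ and $4\beta$. Every other line has as its weight the probability that $\pi$ is one of the listed partitions.
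\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\pi & \text{operations, in order}\\ \hline
w_0x_0\text{ or }w_1x_1 & \text{step}\\
w_0x_0,\ w_0x_1,\ w_1x_0\text{ or }w_1x_1 & \text{step, post, step}\\
w_0w_1x_0\text{ or }w_0w_1x_1 & \text{post, step}\\
w_0x_0x_1\text{ or }w_1x_0x_1 & \text{step, post}\\
w_0x_0|w_1x_1 & \text{none}\\
w_0w_1x_0x_1 & \text{post}\\
\text{four singletons} & \text{cut}\\
w_0w_1 & \text{post, cut}\\
x_0x_1 & \text{cut, post}\\
w_0w_1|x_0x_1 & \text{post, cut, post}
\end{array}
\]
In each line, gluing $\pi$ to $\sigma$ has the same effect as performing the operations on the right at the terminal $w$ and then renaming that terminal $x$. For example, the second line describes a path from $w$ to $x$ with two edges of multiplicity $1$ and a vertical edge at the middle vertex. This path joins $w_i$ to $x_j$ for independent uniform $i$ and $j$.

By Proposition \ref{P:ops}, each line yields a good distribution, and so their mixture is good.
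\end{proof}

\begin{theorem}\label{T:main}
Let $G$ be an outerplanar graph, possibly with multiple edges. Then $BBC_3^T(G)$, $BBC_2^{\bp,T}(G)$ and $BBC_1^p(G)$ hold for all $T$, $\bp$ and $p$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:mix} it suffices to prove \eqref{E:BB} for a simple outerplanar graph in the model $E^{m,T}$. Extend the graph to a triangulated polygon, and give the new edges multiplicity $0$. Let $y=v$, and let $xy$ be a side of the polygon. With $u$ as the source, the distribution of the state at $(x,y)$ is good by Proposition \ref{P:good}. Lemma \ref{L:bias} now gives
\[
P(u_0\conn v_0)-P(u_0\conn v_1)=\Delta\ge0. \qedhere
\]
\end{proof}

\begin{remark}
One might hope to simplify Definition \ref{D:good} by requiring $c\ge0$, but this inequality can fail. Take the $4$-cycle with vertices $u,x,y,t$ in this order, with $T=\{t\}$ and all multiplicities equal to $1$. Both copies of $x$ are marked in exactly one configuration, where $ux$ and $ut$ lie in layer $0$ and the other two edges lie in layer $1$. Its state is $x_0x_1y_1$, so $c=-1/16$. The combinations $B$ and $C$ supply the lower bounds on $c$ that are needed for a post and for a step respectively.
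\end{remark}

\begin{thebibliography}{99}

\bibitem{ALR} A. Ayyer, S. Linusson and M. Ravichandran, The bunkbed problem and the random cluster model, arXiv:2509.18788.

\bibitem{vdBK} J. van den Berg and J. Kahn, A correlation inequality for connection events in percolation, \emph{Ann. Probab.} \textbf{29} (2001), 123--126.

\bibitem{BN} H. W. J. Bl\"ote and M. P. Nightingale, Critical behaviour of the two-dimensional Potts model with a continuous number of states; a finite size scaling analysis, \emph{Physica A} \textbf{112} (1982), 405--465.

\bibitem{D} R. Denart, The bunkbed conjecture still holds for cactus graphs and for graphs with certain biconnected components, arXiv:2506.09264.

\bibitem{DJP} S. Donderwinkel, J. Jorritsma and G. Perarnau, An elementary proof of the bunkbed conjecture for forests, arXiv:2511.13589.

\bibitem{GPZ} N. Gladkov, I. Pak and A. Zimin, The bunkbed conjecture is false, \emph{Proc. Natl. Acad. Sci. USA} \textbf{122} (2025); arXiv:2410.02545.

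\bibitem{vHL} P. van Hintum and P. Lammers, The bunkbed conjecture on the complete graph, arXiv:1803.07647.

\bibitem{H} L. Hollom, The bunkbed conjecture is not robust to generalisation, arXiv:2406.01790.

\bibitem{HKN} T. Hutchcroft, A. Kent and P. Nizi\'c-Nikolac, The bunkbed conjecture holds in the $p\uparrow1$ limit, arXiv:2110.00282.

\bibitem{KR} P. K\"onig and T. Richthammer, Monotonicity properties for Bernoulli percolation on layered graphs -- a Markov chain approach, preprint, 2022.

\bibitem{L} S. Linusson, On percolation and the bunkbed conjecture, \emph{Combin. Probab. Comput.} \textbf{20} (2011), 103--117; arXiv:0811.0949.

\bibitem{Lerr} S. Linusson, Erratum to `On percolation and the bunkbed conjecture', \emph{Combin. Probab. Comput.} \textbf{28} (2019).

\bibitem{MP} P. Meunier and P. Pournajafi, Vertex gluing preserves the bunkbed conjecture, arXiv:2410.08957.

\bibitem{R} T. Richthammer, Bunkbed conjecture for complete bipartite graphs and related classes of graphs, arXiv:2204.12931.

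\bibitem{TL} H. N. V. Temperley and E. H. Lieb, Relations between the `percolation' and `colouring' problem and other graph-theoretical problems associated with regular planar lattices: some exact results for the `percolation' problem, \emph{Proc. Roy. Soc. London Ser. A} \textbf{322} (1971), 251--280.

\end{thebibliography}

\end{document}
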